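# The optimal oracle inequality for processes with random contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira proved a pastwise oracle inequality for estimating the transition probabilities of a process on $k$ letters from $n$ observations. Its penalty at a context seen $N$ times has order $\sqrt{k\log(n/\delta)/N}$. We reduce the penalty to
$$(1+o(1))\sqrt{\frac{2(k-1)\log(n/(\delta N))}{N}}$$
and prove that this is optimal, including the constant, throughout the range $\log(n/\delta)\ll N\ll n$. The upper bound is nonasymptotic and needs no stationarity, mixing or continuity. The same estimator attains the minimax rate $n^{-1/2}$ for renewal processes with a bounded second moment, which removes both the logarithm and the extra moment from Oliveira's result. The main tool is a weak-type inequality: for any process, the expected number of contexts whose martingale ever reaches height $z\ge2$ is $O(n/z^2)$.

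## 1. Introduction

### 1.1 Setting

Let $A$ be an alphabet of size $k\ge2$, and let $d$ denote total variation distance. Let $p(\cdot|x)$ be a transition kernel from infinite pasts $x\in A^{\mathbb Z_-}$ to $A$. We observe $X_1^n$ from a process satisfying
$$\mathbb P(X_t=a\mid\mathcal F_{t-1})=p(a|X_{-\infty}^{t-1}),\qquad 1\le t\le n,$$
where $\mathcal F_t=\sigma(X_{-\infty}^t)$.

Write $w\preceq x$ if the finite word $w$, possibly empty, is a suffix of $x$. Put
$$p_-(a|w)=\inf_{x\succeq w}p(a|x),\qquad \beta(w)=1-\sum_a p_-(a|w),\qquad \omega(w)=\sup_{x,x'\succeq w}d\big(p(\cdot|x),p(\cdot|x')\big).$$
Any two probability vectors that dominate $p_-(\cdot|w)$ are within distance $\beta(w)$. In particular, $\omega\le\beta$.

For a stationary, almost surely continuous process, take the version of $p$ used in [1]. Then $\beta(w)$ is the bias term of [1] for every word of positive probability. It is the probability that the minimal random context extends beyond $w$.

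A *visit* to $w$ is a time $t$ with $|w|<t\le n$ and $X_{t-|w|}^{t-1}=w$. Let $N(w)$ be the number of visits, and $N(w,a)$ the number with $X_t=a$. When $N(w)>0$, put
$$\hat p(a|w)=\frac{N(w,a)}{N(w)},\qquad \bar p(a|w)=\frac1{N(w)}\sum_{t\text{ a visit to }w}p(a|X_{-\infty}^{t-1}).$$

An *oracle inequality* will mean a bound on the error at $x$ that holds, with probability at least $1-\delta$, simultaneously for all pasts $x$ and all $w\preceq x$ with $N(w)>0$.

### 1.2 Previous results

Oliveira [1, Theorem 2] proved the oracle inequality
$$d\big(\hat P(\cdot|x),p(\cdot|x)\big)\le\beta(w)+(8+2\sqrt2)\sqrt{\frac{k\,t_*}{N(w)}},\qquad t_*=\log\frac{k(14+2\log_2n)(1+n^2/2)}{\delta}.\tag{1}$$
He deduced the rate $\sqrt{\log n/n}$ for binary renewal processes with a bounded moment of order $2+\gamma$, against a minimax lower bound of order $n^{-1/2}$ [1, Theorem 4].

Belloni and Oliveira [2, Theorem 1] obtained a better dependence on $k$ with a larger constant on the bias. For one stationary continuous process and any $c>1$, their bound is
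$$\frac{2c+2}{c-1}\,\omega(w)+O\left(c\sqrt{\frac{k+\log(n/\delta)}{N(w)}}\right).\tag{2}$$
They later gave a bootstrap calibration of the radii on a chosen finite tree [3].

To my knowledge, (1) and (2) are the best explicit general bounds of this kind. Sharp rates are known for related but different problems, including binary chains of known order and bounded bias [4] and Kullback–Leibler prediction of renewal processes [5].

### 1.3 New results

For $0<\delta<1$ and $1\le N\le n$, define
$$\Lambda(N)=\sqrt{2\log\frac{k^2n}{\delta N}}+14,\qquad \operatorname{pen}(N)=\Lambda(N)\sqrt{\frac{k-1}{N}}+\frac{2k\Lambda(N)^2}{N}.$$

**Theorem 1.** The estimator $\hat P$ of Section 3 satisfies, for every process, the oracle inequality
$$d\big(\hat P(\cdot|x),p(\cdot|x)\big)\le\beta(w)+\operatorname{pen}(N(w)).$$

This penalty is at most the one in (1) whenever the latter is at most $1$ (see Section 3). It has no factor growing with $n$ when $N$ is proportional to $n$. For fixed $k$ and $\log(n/\delta)\ll N\ll n$, it equals
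$$(1+o(1))\sqrt{2(k-1)\log(n/(\delta N))/N}.$$
No estimator does better at any scale in this range.

**Theorem 2.** Fix $k\ge2$ and $0<c<\sqrt{2(k-1)}$. There is $K=K(k,c)$ with the following property. Let $\delta=\delta_n\le1/2$ and $m=m_n$ satisfy $m/\log(n/\delta)\to\infty$ and $m/n\to0$. For all large $n$ and every estimator $\tilde P$, there is a stationary finite-order Markov chain with positive transition probabilities such that, with probability greater than $\delta$, some pair $w\preceq x$ satisfies $m/K\le N(w)\le Km$ and
$$d\big(\tilde P(\cdot|x),p(\cdot|x)\big)>\beta(w)+c\sqrt{\frac{\log(n/(\delta N(w)))}{N(w)}}.\tag{3}$$

The product of $k$ and the logarithm is the price of having leading constant exactly $1$ on the bias. With any larger constant, the product becomes a sum. The next result improves the bias constant and the logarithm in (2).

**Theorem 3.** For every $\varepsilon>0$, there is an estimator that satisfies, for every process, the oracle inequality with right-hand side
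$$(1+\varepsilon)\,\omega(w)+(3+1/\varepsilon)R(N(w)),\qquad R(N)=\frac4{3\sqrt N}\left(\sqrt{2\log\frac{2^kn}{\delta N}}+9\right).$$

For $\alpha>1$, let $\mathcal R(\alpha,\Gamma)$ be the class of stationary binary renewal processes whose gap $T$ between successive ones satisfies $\mathbb ET^\alpha\le\Gamma$. As in [1], use the loss
$$\mathcal L(\tilde P)=\int d\big(\tilde P(\cdot|x),p(\cdot|x)\big)\,\mathbb P_{\rm past}(dx),$$
where $\mathbb P_{\rm past}$ is the stationary law of the past.

**Theorem 4.** Let $\kappa=\min\{1/2,\,1-1/\alpha\}$.

(a) There is $C=C(\alpha,\Gamma)$ such that, for all $n\ge2$, $\delta\le1/2$ and processes in $\mathcal R(\alpha,\Gamma)$, the estimator of Theorem 1 satisfies
$$\mathbb P\left(\mathcal L(\hat P)\le C\Big(\frac{\log(1/\delta)}n\Big)^{\kappa}\right)\ge1-2\delta-Cn^{1-\alpha}.$$

(b) Let $1<\alpha<2$, and let $\Gamma$ and $n$ be large enough in terms of $\alpha$. Suppose that, on fair coin flips, an estimator $\tilde P$ satisfies $\sup_x|\tilde P(1|x)-1/2|\le1/4$ with probability at least $3/4$. Then, for some process in $\mathcal R(\alpha,\Gamma)$, we have $\mathcal L(\tilde P)\ge c_0n^{-\kappa}$ with probability at least $1/2$. Here $c_0>0$ is absolute.

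For $\alpha\ge2$ and fixed $\delta$, part (a) matches the minimax lower bound $n^{-1/2}$ of [1], which uses i.i.d. processes and applies when $\Gamma$ is large enough. For $\alpha<2$, part (b) shows that our rate is optimal among estimators satisfying an oracle inequality such as (1). We do not claim unrestricted minimaxity in that range.

### 1.4 Method

The proof of (1) takes a union bound over the words that occur in the sample, an idea credited in [1] to Morvai and Weiss. There can be order $n^2$ such words. Restricting to frequent words does not remove the logarithm, since a constant sequence has about $n/2$ words with $n/2$ or more visits.

We count instead the words whose martingales become large. Such a word typically has to branch often, and few words can do so. We make this precise with a good-$\lambda$ argument in the style of Burkholder [6]. The resulting scale-dependent thresholds are analogous to those of Dümbgen and Spokoiny [7]. Our estimator is a pathwise variant of Oliveira's minorant estimator, with new radii.

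## 2. A deviation inequality for all contexts

Fix $S\subseteq A$. Let $Y_t=\mathbf 1\{X_t\in S\}$ and $\pi_t=\mathbb E[Y_t|\mathcal F_{t-1}]$. Let $I_t(w)$ be the indicator that $t$ is a visit to $w$; it is $\mathcal F_{t-1}$-measurable. The martingale of $w$ and its predictable variation are
$$M_t(w)=\sum_{i=1}^tI_i(w)(Y_i-\pi_i),\qquad V_t(w)=\sum_{i=1}^tI_i(w)\pi_i(1-\pi_i).$$
Call a visit to $w$, other than the first, a *switch* if $Y$ differs from its value at the previous visit to $w$. Let $J_t(w)$ be the number of switches up to time $t$. Words of length at least $n$ have no visits, so all sums over words below are finite.

**Lemma 5.** For every sample and integer $j\ge1$, at most $n/\lceil j/2\rceil$ words satisfy $J_n(w)\ge j$.

*Proof.* This is a version of the usual count of branching nodes in a suffix tree. Let $m=\lceil j/2\rceil$ and $\phi(y)=(y-m)_+$. The function $\phi$ is nondecreasing and superadditive on $[0,\infty)$.

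For a word $w$, let $N_0,N_1$ count its visits with $Y=0$ and $Y=1$. Since $N(wa)\le N(w,a)$,
$$\Delta(w):=\phi(N(w))-\sum_a\phi(N(wa))\ge\phi(N_0+N_1)-\phi(N_0)-\phi(N_1)\ge0.$$
Each switch pairs two consecutive visits of opposite types, and each visit lies in at most two such pairs. So $J_n(w)\ge j$ implies $N_0,N_1\ge m$, and hence $\Delta(w)\ge m$. Finally, $\sum_w\Delta(w)$ telescopes to $\phi(n)\le n$. ∎

**Lemma 6.** Let $M^*(w)=\max_{t\le n}|M_t(w)|$. For every $z\ge2$,
$$G(z):=\sum_w\mathbb P(M^*(w)\ge z)\le\frac{400\,n}{z^2}.$$

*Proof.* Fix $w$ and omit it from the notation. All stopping times in this proof are capped at $n$.

At a visit $t$ other than the first, the conditional probability of a switch is $\pi_t$ or $1-\pi_t$, so it is at least $\pi_t(1-\pi_t)$. Let $\sigma\le\tau$ be stopping times such that $(\sigma,\tau]$ never contains the first visit. Doob's inequality gives
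$$\mathbb P\Big(\max_{\sigma\le t\le\tau}|M_t-M_\sigma|\ge y\Big)\le\frac{\mathbb E(V_\tau-V_\sigma)}{y^2}\le\frac{\mathbb E(J_\tau-J_\sigma)}{y^2}.\tag{4}$$

First let $\sigma$ be the first visit and $\tau$ the first switch. Then $|M_t|\le1$ for $t\le\sigma$, and $\tau=n$ if $J_n=0$. Also $\mathbb E(J_\tau-J_\sigma)=\mathbb P(J_n\ge1)$. By (4) with $y=1$,
$$\mathbb P(M^*\ge2)\le2\,\mathbb P(J_n\ge1).$$
Lemma 5 gives $G(2)\le2n$. This proves the claim for $2\le z\le12$.

Now let $z\ge4$ and $j=\lfloor z^2/6\rfloor$. Then $j\ge z^2/10$ and $j/(2z-1)^2\le1/18$. Let $\sigma$ be the first time that $|M_t|\ge z$, and let $\tau$ be the time of the $j$th switch after $\sigma$. We have $|M_t|\le z+1$ for $t\le\sigma$, and $\tau=n$ if $J_n<j$. Moreover, $\mathbb E(J_\tau-J_\sigma)\le j\,\mathbb P(M^*\ge z)$. By (4) with $y=2z-1$,
$$\mathbb P(M^*\ge3z)\le\mathbb P(J_n\ge j)+\tfrac1{18}\mathbb P(M^*\ge z).$$
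Summing over $w$ and using Lemma 5 gives $G(3z)\le20n/z^2+G(z)/18$. If the claim holds at $z$, this is at most $380n/(3z)^2$. Induction completes the proof. ∎

**Theorem 7.** Let $0<\eta<1$ and $\lambda(v)=\sqrt{2\log(n/(\eta v))}+9$. With probability at least $1-\eta$, for all words $w$ and all $v\in[1,n]$ with $v\ge V_n(w)$,
$$|M_n(w)|\le\lambda(v)\sqrt v+\lambda(v)^2/3.\tag{5}$$

*Proof.* We use Freedman's inequality [8] in the following form. If a martingale starts at zero and has increments bounded by $1$ in absolute value, then
$$\mathbb P\big(|M_n|\ge z\sqrt v+z^2/3,\ V_n\le v\big)\le2e^{-z^2/2}.$$

Fix $v\ge1$ and $z>0$. For each $w$, wait until $|M_t(w)|$ first reaches $2\sqrt v$. At that time it is at most $3\sqrt v$. Apply Freedman's inequality conditionally to the rest of the martingale, and sum over $w$ using Lemma 6:
$$\mathbb P\big(\exists w:\ V_n(w)\le v,\ |M_n(w)|>(z+3)\sqrt v+z^2/3\big)\le\frac{200n}{v}e^{-z^2/2}.\tag{6}$$

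For integers $i\ge0$, put $s_i=i^{1/3}$ and $v_i=(n/\eta)e^{-s_i^2/2}$. Apply (6) with $(v,z)=(v_i,s_i+3.5)$ whenever $v_i\ge1$. The total failure probability is at most
$$200\eta e^{-49/8}\sum_{i\ge0}e^{-3.5\,i^{1/3}}\le200\eta e^{-49/8}\big(1+6/3.5^3\big)<\eta.$$

Given $v\in[1,n]$, let $s=\lambda(v)-9>0$ and $i=\lfloor s^3\rfloor$. Then $0\le s^2-s_i^2\le\min(1,1/s)$, so
$$1\le\sqrt{v_i/v}=e^{(s^2-s_i^2)/4}\le1+0.3\min(1,1/s).$$
Hence $(s_i+6.5)\sqrt{v_i}\le(s+8.75)\sqrt v$. The bound at $v_i$ therefore implies (5) at $v$. ∎

## 3. The upper bounds

### The estimator

Take $\eta=\delta/k$ in the definition of $\lambda$. For $N(w)>0$, set $\hat V(a|w)=N(w)\hat p(a|w)(1-\hat p(a|w))$ and
$$r(a|w)=\frac1{N(w)}\ \min_{\max(1,\hat V(a|w))\le v\le n}\big\{\lambda(v)\sqrt v+2\lambda(v)^2\big\},\qquad u(a|w)=\hat p(a|w)+r(a|w).$$
If $N(w)=0$, set $u(a|w)=1$. For a past $x$, define
$$q_{-1}=0,\qquad q_L(a)=\inf_{\ell\ge L}u(a|x_{-\ell}^{-1})\quad(L\ge0).$$
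These vectors are coordinatewise nondecreasing in $L$, and $q_n\equiv1$. Let $\hat L$ be the least $L$ with $\sum_aq_L(a)\ge1$. Define $\hat P(\cdot|x)$ as the unique probability vector on the segment from $q_{\hat L-1}$ to $q_{\hat L}$. Thus
$$q_{\hat L-1}\le\hat P(\cdot|x)\le q_{\hat L}.\tag{7}$$

Let $\mathcal E$ be the event that the conclusion of Theorem 7 holds for all $k$ singletons $S$. Then $\mathbb P(\mathcal E)\ge1-\delta$.

**Proposition 8.** On $\mathcal E$, for all $w\preceq x$, we have $q_{|w|}\ge p_-(\cdot|w)$. If $N(w)>0$, then also
$$d\big(\hat P(\cdot|x),p(\cdot|x)\big)\le\beta(w)+\sum_ar(a|w).\tag{8}$$

*Proof.* We first show that $\bar p(a|w)\le u(a|w)$ whenever $N=N(w)>0$. Take $S=\{a\}$ and write $y=|M_n(w)|=N|\hat p(a|w)-\bar p(a|w)|$. The function $t(1-t)$ is concave and $1$-Lipschitz on $[0,1]$, so $V_n(w)\le\hat V(a|w)+y$.

Let $v$ be admissible in the definition of $r(a|w)$, and put $\lambda=\lambda(v)$. Applying (5) at $\min(n,v+y)$ gives
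$$y\le\lambda\sqrt{v+y}+\lambda^2/3.$$
This inequality fails at $y_0=\lambda\sqrt v+2\lambda^2$, because $\sqrt{v+y_0}\le\sqrt v+\sqrt2\lambda$. Its right side divided by $y$ is decreasing, so $y\le y_0$. This proves $\bar p\le u$.

If $w'$ has suffix $w$ and $N(w')>0$, then $u(\cdot|w')\ge\bar p(\cdot|w')\ge p_-(\cdot|w)$. Hence $q_{|w|}\ge p_-(\cdot|w)$.

If $|w|<\hat L$, both $\hat P(\cdot|x)$ and $p(\cdot|x)$ dominate $p_-(\cdot|w)$, so their distance is at most $\beta(w)$.

If $|w|\ge\hat L$, both $\hat P(\cdot|x)$ and $\bar p(\cdot|w)$ are dominated by $u(\cdot|w)$. Therefore
$$d\big(\hat P(\cdot|x),\bar p(\cdot|w)\big)=\sum_a\max\{\hat P(a|x),\bar p(a|w)\}-1\le\sum_ar(a|w).$$
Since $d(\bar p(\cdot|w),p(\cdot|x))\le\beta(w)$, (8) follows. ∎

### Proof of Theorem 1

Let $N=N(w)$, $s=\Lambda(N)-14$ and $v_0=N/(k(s+9)^2)$. If $v_0<1$, then $\operatorname{pen}(N)>1$ and there is nothing to prove.

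Otherwise, use $v(a)=\max(v_0,\hat V(a|w))$ in the definition of $r(a|w)$. Since $4\log(s+9)\le9+6s$,
$$\lambda(v(a))\le\lambda(v_0)=\sqrt{s^2+4\log(s+9)}+9\le s+12.$$
Cauchy–Schwarz gives $\sum_a\sqrt{\hat p(a|w)(1-\hat p(a|w))}\le\sqrt{k-1}$. Hence
$$\sum_a\sqrt{v(a)}\le\sqrt{(k-1)N}+k\sqrt{v_0}\le\sqrt{(k-1)N}\Big(1+\frac{\sqrt2}{s+9}\Big).$$
As $(s+12)(1+\sqrt2/(s+9))\le s+14$, we get $\sum_ar(a|w)\le\operatorname{pen}(N)$. Now apply (8). ∎

*Comparison with (1).* Suppose the penalty $P_*$ in (1) is at most $1$. Then $n\ge N\ge117kt_*>700$, so $t_*>15$. Also $\log(k^2n/(\delta N))\le t_*$. These facts give $\Lambda(N)\sqrt{k/N}\le P_*/2$, and so $\operatorname{pen}(N)\le P_*/2+P_*^2/2\le P_*$.

### Proof of Theorem 3

Apply Theorem 7 to every $S\subseteq A$, with $\eta=2^{-k}\delta$ and $v=N(w)$. Since $\min(1,y+y^2/3)\le4y/3$, with probability at least $1-\delta$ we have
$$d(\hat p(\cdot|w),\bar p(\cdot|w))\le R(N(w))\quad\text{whenever }N(w)>0.$$

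We use Lepski's method [9]. Fix $x$, and consider only lengths $L$ for which $w_L=x_{-L}^{-1}$ is visited. Write $\hat p_L=\hat p(\cdot|w_L)$ and $R_L=R(N(w_L))$; the latter is nondecreasing in $L$. Output $\hat p_{L_*}$, where $L_*$ is the least $L$ such that
$$d(\hat p_L,\hat p_\ell)\le(2+1/\varepsilon)R_\ell\quad\text{for all }\ell\ge L.$$
The vectors $p(\cdot|x)$ and $\bar p(\cdot|w_\ell)$, $\ell\ge L$, lie in a convex set of diameter $\omega(w_L)$.

If $L\ge L_*$, the triangle inequality bounds the error by $(3+1/\varepsilon)R_L+\omega(w_L)$.

If $L<L_*$, some $\ell\ge L_*$ satisfies
$$(2+1/\varepsilon)R_\ell<d(\hat p_{L_*-1},\hat p_\ell)\le2R_\ell+\omega(w_L).$$
Then $R_{L_*}\le\varepsilon\omega(w_L)$, and the error is at most $(1+\varepsilon)\omega(w_L)$. ∎

## 4. Proof of the lower bound

We plant many contexts with independent unknown transition vectors. At each context, a hidden label selects one letter whose probability must not be underestimated. The estimated probabilities sum to one, so the estimator cannot protect against all $k$ labels.

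Take $A=\{0,\dots,k-1\}$. Choose $\varepsilon>0$, $\gamma<1$ and an integer $j\ge1$ such that
$$s:=\frac ck+\varepsilon,\qquad \frac{k^2s^2}{2(k-1)}<\gamma,\qquad ck^{-j/2}<\varepsilon.$$
Changing $m$ by a factor of at most $k$, assume $m=nk^{-H}$ for an integer $H$. Put
$$D=\log\frac n{\delta m},\qquad\rho=\sqrt{D/m}.$$
Then $H\to\infty$, $D\ge H\log k$ and $\rho\to0$. All estimates below are uniform in the estimator.

**Step 1: a prior on chains.** Let $g=\lceil\sqrt H\rceil$. Let $W$ be the set of words of length $l=H-j$ in which $0^g$ occurs exactly once, as a prefix. Placing ones at positions $g+1,2g+1,\dots$ shows that
$$|W|\ge k^{H-O(\sqrt H)}.\tag{9}$$
In any sequence, two occurrences of words from $W$ are shifted by more than $l-g\ge H/2$.

Independently for each $y\in W$, choose a probability vector $\theta_y$ and a label $\xi_y$ as follows. The coordinates $\theta_y(a)$, $a\ne0$, are independent and uniform on $[1/k-8\rho,1/k]$. The label is independent of them and uniform on $A$. Put $b_y=\theta_y(0)-1/k\ge0$.

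Let $p^\circ(\cdot|x)=\theta_y$ if $0^jy\preceq x$ for some $y\in W$, and let it be uniform otherwise. Define $p=p^\circ$, except that
$$p(\cdot|x)=\theta_y+b_y(e_{\xi_y}-e_0)\qquad\text{if }0^{2n}y\preceq x,\ y\in W.$$
Here $e_a$ is the unit mass at $a$. The kernel $p$ is positive and has finite order, so it has a unique stationary chain.

Both kernels are within $O(\rho)$ of uniform, and at most two of any $H$ consecutive transitions are nonuniform. Thus, given the parameters and any past,
$$\text{each word of length }i\le H\text{ is generated next with probability }(1+O(\rho))k^{-i}.\tag{10}$$

Let $\mathbb P$ be the joint law of the parameters and the stationary sample $X_1^n$. Let $\mathbb Q$ use the same prior, draw $X_1^H$ uniformly, and continue according to $p^\circ$. Property (10) also holds under $\mathbb Q$.

Unless $X_{-n-l}^{-l}=0^{n+1}$, the kernels $p$ and $p^\circ$ agree at all times $1,\dots,n$. This exceptional event belongs to $\mathcal F_0$ and has probability at most $(2/3)^n$ for every parameter value. Applying (10) to the first $H$ symbols gives the inequality of measures
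$$\mathbb P\ge(1-o(1))\,\mathbb Q.\tag{11}$$

**Step 2: many contexts are typical.** Work under $\mathbb Q$, conditionally on the parameters. For $|w|=i\le H$ and $i<t<t'\le n$, (10) gives
$$\mathbb EI_t(w)=(1+O(\rho))k^{-i},\qquad \mathbb E[I_t(w)I_{t'}(w)]\le(1+O(\rho))k^{-i-\min(t'-t,\,i)}.$$
Summing, we obtain uniformly
$$\mathbb E\Big(\frac{N(w)}{nk^{-i}}-1\Big)^2=O(\rho+H/n+1/m)=o(1).$$

Write $\hat\theta_y=\hat p(\cdot|0^jy)$. The martingale $N(0^jy,a)-N(0^jy)\theta_y(a)$ has second moment $O(m)$. Since $m\rho^2=D\to\infty$, we have $\|\hat\theta_y-\theta_y\|_\infty\le\rho$ with probability $1-o(1)$, again uniformly.

Let $\zeta\to0$ sufficiently slowly. Call $y\in W$ *regular* if
$$\Big|\frac{N(0^jy)}m-1\Big|\le\zeta,\qquad\Big|\frac{N(y)}{k^jm}-1\Big|\le\zeta,\qquad\hat\theta_y(a)\in\Big[\frac1k-7\rho,\frac1k-\rho\Big]\quad(a\ne0).$$
Regularity depends only on the sample. With prior probability $2^{1-k}$, all $\theta_y(a)$ with $a\neq0$ lie in $[1/k-6\rho,1/k-2\rho]$. By the law of large numbers and Markov's inequality, at least $2^{-k}|W|$ words are regular with $\mathbb Q$-probability $1-o(1)$.

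**Step 3: posterior tails.** Condition under $\mathbb Q$ on such a sample. The likelihood factorizes and does not involve the labels. So all the $\theta_y$ and $\xi_y$ remain independent, and the labels remain uniform. On its prior support, $\theta_y$ has density proportional to
$$\exp\{-N(0^jy)\,\mathrm{KL}(\hat\theta_y\|\theta)\}\le1.$$

For $a\in A$, consider
$$U_a=\Big\{z\in\mathbb R^A:\ \sum_bz(b)=0,\quad z(a)>s,\quad\frac k2\|z\|_2^2<\gamma\Big\}.$$
The minimum of $\|z\|_2^2$ subject to $\sum_b z(b)=0$ and $z(a)=s$ is $ks^2/(k-1)$. Hence $U_a$ is a nonempty relatively open set, independent of $n$. Its elements satisfy $\|z\|_\infty<1$.

For regular $y$, the set $\hat\theta_y+\rho U_a$ therefore lies in the prior support and fills a fixed positive fraction of its volume. For $z\in U_a$, Taylor expansion gives
$$N(0^jy)\,\mathrm{KL}(\hat\theta_y\|\hat\theta_y+\rho z)=(1+o(1))\,m\rho^2\,\frac k2\|z\|_2^2\le(\gamma+o(1))D.$$
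Consequently, for every regular $y$ and every $a$,
$$\mathbb Q\big(\theta_y(a)>\hat\theta_y(a)+s\rho\mid X_1^n\big)\ge e^{-(\gamma+o(1))D}.\tag{12}$$

**Step 4: forcing a violation.** Put $c_{[0]}=c+\varepsilon$ and $c_{[a]}=\varepsilon$ for $a\ne0$, so that $\sum_ac_{[a]}=ks$. Let $y$ be regular and let $x=\cdots000y$. Both $\tilde P(\cdot|x)$ and $\hat\theta_y$ sum to one. So some letter $a$, determined by the sample, satisfies
$$\tilde P(a|x)\le\hat\theta_y(a)+(s-c_{[a]})\rho.$$
Let $B_y$ be the event that $\xi_y=a$ and $\theta_y(a)>\hat\theta_y(a)+s\rho$. On $B_y$, we have $\theta_y(a)-\tilde P(a|x)>c_{[a]}\rho$. There are two cases.

* **$a=0$.** Then $p=\theta_y$ on all pasts ending in $w=0^jy$, so $\beta(w)=0$. The error at $x$ exceeds $(c+\varepsilon)\rho$. The right side of (3) is $(c+o(1))\rho$.
* **$a\ne0$.** Take $w=y$. Every transition vector at a past ending in $y$ dominates $\theta_y-b_ye_0$, so $\beta(y)\le b_y$. Since $p(a|x)=\theta_y(a)+b_y$, the error exceeds $\beta(y)+\varepsilon\rho$. The right side of (3) is $\beta(y)+(ck^{-j/2}+o(1))\rho$.

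In both cases (3) holds for large $n$, with $N(w)$ within a constant factor of $m$.

The events $B_y$ are conditionally independent. By (9), (12) and $k^H=\delta e^D$, their conditional probabilities sum to at least
$$2^{-k}|W|\,k^{-1}e^{-(\gamma+o(1))D}\ge\delta e^{(1-\gamma-o(1))D}\ge4\delta.$$
By (11), a violation has $\mathbb P$-probability at least $(1-o(1))(1-e^{-4\delta})$. This exceeds $\delta$, because $1-e^{-4\delta}\ge1.7\delta$ for $\delta\le1/2$. Averaging over the prior yields the required chain and proves Theorem 2. ∎

## 5. Renewal processes

Write $\mu(j)=\mathbb P(T=j)$, $F(j)=\mathbb P(T\ge j)\le\Gamma j^{-\alpha}$ and $h(j)=\mu(j)/F(j)$, with $0/0=0$. Pasts ending in $w_j=10^{j-1}$ have stationary probability $F(j)/\mathbb ET$, and on them $p(1|x)=h(j)$. Thus $\beta(w_j)=0$ and
$$\mathcal L(\hat P)\le\sum_jF(j)E_j,\qquad E_j:=\sup_{x\succeq w_j}|\hat P(1|x)-h(j)|.$$
Let $t_0\ge1$ be the position of the first one, and let $T_1,T_2,\dots$ be the subsequent gaps. These variables are independent, and $\mathbb P(t_0=j)=F(j)/\mathbb ET$.

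### Proof of Theorem 4(a)

Constants depend only on $\alpha$ and $\Gamma$. Put $b=\log(1/\delta)$ and $B=\log(n/\delta)$, and let $C_1$ be a large constant. We may assume that $n$ is large and $C_1b\le n$, since otherwise the claim is trivial.

**Step 1: counts.** Let $\nu=\lfloor n/(4\Gamma)\rfloor$, so that $\nu\mathbb ET\le n/4$. A sum of at most $n$ centered i.i.d. variables with bounded $\alpha$th moment exceeds $n/4$ with probability $O(n^{1-\alpha})$. This follows from von Bahr–Esseen [10] for $\alpha\le2$ and from Fuk–Nagaev [11] for $\alpha>2$. Also $\mathbb P(t_0>n/2)\le Cn^{1-\alpha}$. So, except with probability $Cn^{1-\alpha}$,
$$t_0+T_1+\dots+T_\nu\le n.$$
On this event, $N(w_j)\ge Z_j:=\#\{i\le\nu:T_i\ge j\}$.

Set $j_0=\lceil n^{1/\alpha}/B\rceil$ and $j_1=\max\{j:F(j)\ge C_1b/n\}$. By Chernoff bounds, each of the following fails with probability at most $\delta/3$:

1. $Z_j\ge\nu F(j)/2$ for every $j$ with $F(j)\ge C_1B/n$. (There are at most $n$ such $j$, since $\sum_jF(j)\le\Gamma$.)
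2. $Z_{j_1}\ge1$.
3. $\#\{i\le n:T_i\ge j_0\}\le2nF(j_0)+3b$.

Work on the intersection of all these events with $\mathcal E$. It has the probability claimed in the theorem.

**Step 2: a bound for each $j$.** Suppose $F(j)\ge C_1B/n$, so that $N:=N(w_j)\ge nF(j)/C$. Let $v_0=\max(1,Nh(j))$ and $\lambda=\lambda(v_0)$. By (5),
$$\hat V(1|w_j)\le N(w_j,1)\le(\sqrt{v_0}+\lambda)^2.$$
Use $v=\min\{n,(\sqrt{v_0}+\lambda)^2\}$ in the definition of $r$. The two letters have equal radii, so (8) gives
$$E_j\le2\lambda\sqrt{h(j)/N}+8\lambda^2/N.$$
We have $\lambda^2\le CB$. If $\mu(j)>0$, then $v_0\ge n\mu(j)/C$ also gives $\lambda^2\le Cb\log(e/\mu(j))$. Together with $E_j\le1$, this yields
$$F(j)E_j\le C\sqrt{\frac bn}\sqrt{\mu(j)\log\frac e{\mu(j)}}+C\min\Big\{F(j),\frac Bn\Big\},\tag{13}$$
where the first term is zero if $\mu(j)=0$. The bound is trivial when $F(j)<C_1B/n$, so it holds for all $j$.

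Choose $\vartheta\in(1/(1+\alpha),1/2)$. Hölder's inequality gives
$$\sum_j\sqrt{\mu(j)\log\frac e{\mu(j)}}\le C\sum_j\mu(j)^\vartheta\le C\Gamma^\vartheta\Big(\sum_jj^{-\alpha\vartheta/(1-\vartheta)}\Big)^{1-\vartheta}\le C.$$
The tail bound on $F$ gives
$$\sum_j\min\{F(j),y\}\le Cy^{1-1/\alpha}\qquad(y>0).\tag{14}$$
Summing (13), we get $\mathcal L(\hat P)\le C\sqrt{b/n}+C(B/n)^{1-1/\alpha}$. This proves the theorem if $\delta\le1/n$, since then $B\le2b$.

**Step 3: removing the last logarithm.** Assume $\delta>1/n$, so that $B\le2\log n$. By (13), the indices $j\le j_0$ contribute at most $C\sqrt{b/n}+Cn^{1/\alpha-1}$. By (14), the indices $j>j_1$ contribute at most $C(b/n)^{1-1/\alpha}$.

For $j_0<j\le j_1$ we use the shorter context $0^{j-1}$. We claim that, for $x\succeq w_j$,
$$\hat P(1|x)\le\max\{h(j),u(1|0^{j-1})\}.\tag{15}$$
If $\hat L\le j-1$, this follows from (7). Otherwise, (7) and Proposition 8 give
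$$\hat P(0|x)\ge q_{j-1}(0)=\min\{u(0|0^{j-1}),q_j(0)\}\ge\min\{1-u(1|0^{j-1}),\,1-h(j)\},$$
which is again (15).

By item 2, the sample contains a complete gap of length at least $j_1$, so $N(0^{j-1})\ge j_1-j+1$. Every occurrence of $0^{j-1}1$ ends at $t_0$ or at the end of a gap of length at least $j$. Item 3 and $F(j_0)\le\Gamma B^\alpha/n$ therefore give $N(0^{j-1},1)\le CB^\alpha$. The definition of $u$ now yields
$$u(1|0^{j-1})\le\frac{CB^\alpha}{j_1-j+1}.$$
By (15), $E_j\le h(j)+u(1|0^{j-1})$. Since $j_1\le n$,
$$\sum_{j_0<j\le j_1}F(j)E_j\le F(j_0)\big(1+CB^\alpha\log n\big)\le\frac{C(\log n)^{2\alpha+1}}n\le Cn^{1/\alpha-1}.$$
All three contributions are at most $C(b/n)^\kappa$. ∎

### Proof of Theorem 4(b)

Let $\varepsilon=1/(8n)$, $L=\lfloor n^{1/\alpha}\rfloor$ and
$$\mu(j)=(1-\varepsilon)2^{-j}+\varepsilon\mathbf 1\{j=L\}.$$
The $\alpha$th moment is at most $\sum_jj^\alpha2^{-j}+1$, and $\mathbb ET\le3$.

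Compare this process with fair coin flips. The gap laws differ by at most $\varepsilon$ in total variation, and the laws of $t_0$ by at most $L\varepsilon$. The sample is determined by $t_0,T_1,\dots,T_n$, so the sample laws differ by at most $(n+L)\varepsilon\le1/4$. Thus, with probability at least $1/2$, we have $\tilde P(1|x)\ge1/4$ for all $x$.

For $L/2\le j<L$, we have $F(j)\ge\varepsilon$ and $h(j)\le8n2^{-L/2}\le1/8$ for large $n$. On the preceding event,
$$\mathcal L(\tilde P)\ge\frac18\cdot\frac\varepsilon3\Big(\frac L2-1\Big)\ge c_0n^{1/\alpha-1}.\qquad∎$$
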